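\documentclass[a4paper,11pt]{article}
\title{Induced Subdivisions and Sparse Sets of Hole Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{}[section]
\newtheorem*{mainagain}{\ref{main}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every graph with no $K_{s,s}$ subgraph and with large average degree contains, as an induced subgraph, the $1$-subdivision of a graph of large chromatic number. The bound is polynomial in either parameter when the other is fixed. This strengthens the theorem of K\"uhn and Osthus on Scott's conjecture, and it converts theorems on cycles in graphs of large chromatic number into theorems on holes. We deduce that graphs with no hole whose length is twice a prime are $\chi$-bounded by a polynomial. The same holds with ``a square'' or ``a power of two'' in place of ``twice a prime.'' In particular, excluding a set of hole lengths of density zero can give a $\chi$-bounded class, which answers a question of Scott and Seymour. We also determine, up to a constant in the second exponent, how fast such a set can grow.
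\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A class of graphs closed under taking induced subgraphs is {\em $\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$. A {\em hole} is an induced cycle of length at least four. The {\em $1$-subdivision} of a graph is obtained by subdividing each edge exactly once.

Scott \cite{Scott} conjectured that, for each graph $H$, the graphs with no induced subdivision of $H$ form a $\chi$-bounded class. Chudnovsky, Penev, Scott and Trotignon \cite{CPST} proved this for the paw, the bull and all necklaces, and Pawlik et al.\ \cite{Pawlik} showed that it is false in general. It does hold for every $H$ among graphs with no $K_{s,s}$ subgraph. This is due to K\"uhn and Osthus \cite{KO}, who proved that if such a graph has large average degree, then it has an induced $1$-subdivision of a graph of large average degree (see also \cite{DvorakInduced,DGHMS,GH}).

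In section~\ref{sec:subdivision}, we show that the subdivided graph can be taken to have large {\em chromatic number} (see \ref{main}), even if the host graph is bipartite. The difference matters for lengths. In the $1$-subdivision of a bipartite graph, every cycle has length divisible by four, and so the theorem of K\"uhn and Osthus gives no hole of any other length.

In section~\ref{sec:holes}, we study which hole lengths are forced by large chromatic number. A set $F$ of integers is {\em constricting} if the graphs with no hole of length in $F$ form a $\chi$-bounded class. Three conjectures of Gy\'arf\'as asked whether particular sets are constricting. They have all been proved, and Scott and Seymour \cite{SSresidue} showed more generally that every infinite arithmetic progression is constricting. In \cite{SSodd}, they suggested that every set of positive lower density might have this property, and they asked whether some set of lower density zero has it (see also \cite{SSconsecutive}).

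We answer the second question in the affirmative. Suppose that $4\in F$ and that $F$ contains an infinite sequence $\sigma_1<\sigma_2<\cdots$. We show that $F$ is constricting, with a polynomial $\chi$-bounding function, in each of the following cases (see \ref{constricting}):
\begin{itemize}
\item all $\sigma_i$ are congruent to $2$ modulo $4$, and $\sigma_{i+1}/\sigma_i$ is bounded;
\item all $\sigma_i$ are divisible by $4$, and $\sigma_{i+1}\le\exp(\sigma_i^{1/10})$ for large $i$.
\end{itemize}
The exponent $1/10$ cannot be replaced by any constant greater than $1$ (see \ref{fast}). Both cases use the theorems of Liu and Montgomery \cite{LM} on cycle lengths. The first case needs \ref{main}. For the second, the earlier results \cite{KO,GH} would suffice, although we have not seen this consequence recorded. Our methods fall short of the suggestion about positive lower density: we prove nothing about odd lengths, and nothing about sets that omit $4$.

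The closest earlier work on \ref{main} concerns subgraphs that need not be induced. Dvo\v r\'ak \cite{DvorakSub} proved that large average degree forces such a $1$-subdivision of a graph of large chromatic number. Dvo\v r\'ak, Ossona de Mendez and Wu \cite{DOW} extended this to fractional chromatic number. In that setting, each subdividing vertex may choose two of its neighbors and ignore the others. In the induced setting, only the set of branch vertices can be chosen. Like K\"uhn and Osthus, we choose it at random. We then need to know that a random induced subgraph inherits the property of being far from $k$-colorable, with no assumption on its degrees. We prove this in section~\ref{sec:random} (see \ref{sample}). Sampling theorems of this kind are known for dense graphs \cite{AFKK} and for regular graphs \cite{BHHS}. Our proof uses the symmetrization and contraction methods of \cite{LT}, which Rudelson and Vershynin \cite{RV} applied to the cut norm.

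We close the introduction with some notation. The vertex-set and edge-set of $G$ are $V_G$ and $E_G$, the set of neighbors of a vertex $v$ is $\Gamma_G(v)$, and $G[S]$ is the subgraph induced by $S$. A {\em $k$-coloring} of a set is any map from it to $\{1,\dots,k\}$. Thus, colorings need not be proper. We let $\Phi_k(G)$ be the least number of monochromatic edges in a $k$-coloring of $V_G$, so that $\chi(G)>k$ if and only if $\Phi_k(G)>0$. Logarithms are natural, and $x^+=\max\{x,0\}$.

\section{Coloring Random Induced Subgraphs}
\label{sec:random}

In this section, we prove that a random induced subgraph of $J$ on a proportion $p$ of the vertices retains nearly a proportion $p^2$ of $\Phi_k(J)$, provided that $J$ has enough edges (\ref{sample}).

We first need a definition. Let $B$ and $\Psi$ be finite sets with $\Psi\ne\emptyset$, and let $f=(f_b)_{b\in B}$ be a family of real functions on $\Psi$. Let $(\varepsilon_b)_{b\in B}$ be independent and uniform in $\{-1,1\}$, and set
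\[
R(f)=\E\max_{\psi\in\Psi}\sum_{b\in B}\varepsilon_bf_b(\psi).
\]
Operations on families are performed pointwise. The next lemma is a standard consequence of the contraction principle \cite{LT}, and we give the short proof.

\begin{theorem}\label{minimum}
Let $f^1,\dots,f^k$ be families of real functions on $\Psi$, each indexed by $B$. Then $R(\min\{f^1,\dots,f^k\})\le 2\sum_{\alpha=1}^kR(f^\alpha)$.
\end{theorem}
\begin{proof}
Clearly $R(f)\ge0$ for every family $f$. Since the signs are symmetric, $R(f-g)\le R(f)+R(g)$ for all $f,g$.

We claim that $R(f^+)\le R(f)$. It suffices to show that replacing a single function $f_b$ by $f_b^+$ does not increase $R$. Condition on all signs except $\varepsilon_b$, and let $a(\psi)$ be the sum of the remaining terms. Then
\begin{align*}
\max(a+f_b^+)+\max(a-f_b^+)
&=\max_{\psi,\psi'}\big(a(\psi)+a(\psi')+f_b^+(\psi)-f_b^+(\psi')\big)\\
&\le\max_{\psi,\psi'}\big(a(\psi)+a(\psi')+|f_b(\psi)-f_b(\psi')|\big)\\
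&=\max(a+f_b)+\max(a-f_b),
\end{align*}
where the last equality follows from the symmetry between $\psi$ and $\psi'$. This proves the claim.

Since $\min\{f,g\}=f-(f-g)^+$, we get $R(\min\{f,g\})\le2R(f)+R(g)$. The result follows by induction on $k$.
\end{proof}

The idea of the next proof is to divide the vertices into classes that are nearly stable, and to sample one class at a time. Once the other classes are colored, each vertex of the current class chooses its color independently of the rest of its class, and so \ref{minimum} applies.

\begin{theorem}\label{sample}
Let $k$ and $t$ be positive integers, let $0<p\le1$, and let $J$ be a graph with $n$ vertices and $m$ edges. Let $U\subseteq V_J$ contain each vertex independently with probability $p$. Then
\[
\E\,\Phi_k(J[U])\ \ge\ p^2\Big(\Phi_k(J)-\frac mt-4k\sqrt{2tnm/p}\Big).
\]
\end{theorem}
\begin{proof}
By considering a random partition, we may fix a partition of $V_J$ into sets $V_1,\dots,V_t$ (some possibly empty) such that at most $m/t$ edges have both ends in the same set. Let $J'$ be obtained from $J$ by deleting those edges. Then
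\[
\Phi_k(J')\ge\Phi_k(J)-m/t\qquad\text{and}\qquad\Phi_k(J[U])\ge\Phi_k(J'[U]).
\]
For $u\in V_J$, let $d_i(u)$ be the number of neighbors of $u$ in $V_i$ in the graph $J'$.

Given non-negative weights $w$ on $V_J$, the {\em cost} of a $k$-coloring is the sum of $w(u)w(v)$ over the monochromatic edges $uv$ of $J'$. Let $\Phi(w)$ be the minimum cost. Set $\delta_v=1$ if $v\in U$, and $\delta_v=0$ otherwise. For $0\le i\le t$, set $w_i(v)=\delta_v/p$ if $v\in V_1\cup\dots\cup V_i$, and $w_i(v)=1$ otherwise. Thus
\[
\Phi(w_0)=\Phi_k(J')\qquad\text{and}\qquad p^2\Phi(w_t)=\Phi_k(J'[U]).
\]
We claim that for all $i\in\{1,\dots,t\}$,
\begin{equation}\label{step}
\E\,\Phi(w_{i-1})-\E\,\Phi(w_i)\le4k\sum_{u\in V_J}\sqrt{d_i(u)/p}.
\end{equation}

Fix $i$, and condition on $\delta_v$ for all $v\notin V_i$. Outside $V_i$, the weights $w_{i-1}$ and $w_i$ are now fixed and equal, and we denote them by $w$. Let $\Psi$ be the set of all $k$-colorings of $V_J\smallsetminus V_i$. For $\psi\in\Psi$, let $h(\psi)$ be the cost of $\psi$ on the edges with no end in $V_i$. For $b\in V_i$ and $\alpha\in\{1,\dots,k\}$, set
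\[
g_b^\alpha(\psi)=\sum_{u\in\Gamma_{J'}(b),\ \psi(u)=\alpha}w(u)\qquad\text{and}\qquad g_b(\psi)=\min_\alpha g_b^\alpha(\psi).
\]
Since $V_i$ is stable in $J'$, we have
\[
\Phi(w_{i-1})=\min_\psi\Big(h(\psi)+\sum_{b\in V_i}g_b(\psi)\Big),\qquad
\Phi(w_i)=\min_\psi\Big(h(\psi)+\sum_{b\in V_i}\frac{\delta_b}{p}g_b(\psi)\Big).
\]
Evaluating the first expression at a coloring that minimizes the second gives
\begin{equation}\label{difference}
\Phi(w_{i-1})-\Phi(w_i)\le\frac1p\max_\psi\sum_{b\in V_i}(p-\delta_b)g_b(\psi).
\end{equation}

Let $(\delta_b')_{b\in V_i}$ be an independent copy of $(\delta_b)_{b\in V_i}$, and let $(\varepsilon_b)_{b\in V_i}$ be uniform signs, independent of each other and of everything else. We have $\E\,\delta_b'=p$, and the variables $\delta_b'-\delta_b$ are independent and symmetric. Hence
\begin{align*}
\E\max_\psi\sum_b(p-\delta_b)g_b(\psi)
&\le\E\max_\psi\sum_b(\delta_b'-\delta_b)g_b(\psi)\\
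&=\E\max_\psi\sum_b\varepsilon_b(\delta_b'-\delta_b)g_b(\psi)\\
&\le2\,\E\max_\psi\sum_b\varepsilon_b\delta_bg_b(\psi)\\
&\le4\sum_{\alpha=1}^k\E\max_\psi\sum_b\varepsilon_b\delta_bg_b^\alpha(\psi).
\end{align*}
In the last line, we applied \ref{minimum} with $B=U\cap V_i$, for each value of this set.

For all $\alpha$ and $\psi$, exchanging the order of summation gives
\[
\sum_b\varepsilon_b\delta_bg_b^\alpha(\psi)\le\sum_{u\notin V_i}w(u)\Big|\sum_{b\in\Gamma_{J'}(u)\cap V_i}\varepsilon_b\delta_b\Big|.
\]
The right-hand side does not depend on $\psi$. The inner sum has second moment $pd_i(u)$, and so its absolute value has expectation at most $\sqrt{pd_i(u)}$. By (\ref{difference}), the conditional expectation of $\Phi(w_{i-1})-\Phi(w_i)$ is therefore at most $4k\sum_{u\notin V_i}w(u)\sqrt{d_i(u)/p}$. We now remove the conditioning. Each $w(u)$ has expectation $1$, and (\ref{step}) follows.

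Finally, $\sum_{i,u}d_i(u)\le2m$, and so the Cauchy--Schwarz inequality gives $\sum_{i,u}\sqrt{d_i(u)}\le\sqrt{2tnm}$. Summing (\ref{step}) over $i$ completes the proof.
\end{proof}

\section{Finding the Subdivision}
\label{sec:subdivision}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
There are constants $C$ and $c_2,c_3,\dots$ with the following property. Let $k,s\ge2$ be integers, and let $G$ be a graph with no $K_{s,s}$ subgraph and with average degree at least $\min\{k^{Cs^3},s^{c_k}\}$. Then some induced subgraph of $G$ is the $1$-subdivision of a graph of chromatic number greater than $k$.
\end{theorem}

A {\em four-cycle} means a cycle of length four, not necessarily induced. We use the following two results to reduce \ref{main} to graphs with no four-cycle.

\begin{theorem}[Du, Gir\~ao, Hunter, McCarty and Scott \cite{DGHMS}; Gir\~ao and Hunter \cite{GH}]\label{reduction}
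There are constants $C'$ and $c_2',c_3',\dots$ such that the following holds for all integers $d,s\ge2$. Let $G$ be a graph with no $K_{s,s}$ subgraph whose average degree is at least $d^{C's^3}$ {\rm\cite{DGHMS}}, or at least $s^{c_d'}$ {\rm\cite{GH}}. Then $G$ has an induced subgraph with no four-cycle and with average degree at least $d$.
\end{theorem}

The remaining case is handled as follows. We join two vertices when they have a common neighbor of moderate degree. The resulting graph is an edge-disjoint union of large cliques, and so it is far from $k$-colorable. By \ref{sample}, the same is true of a sparse random induced subgraph of it. In that subgraph, so few edges violate inducedness that we can afford to delete them all.

\begin{theorem}\label{nofour}
Let $k$ be a positive integer, and let $G$ be a graph with no four-cycle and with average degree at least $(10k)^{15}$. Then some induced subgraph of $G$ is the $1$-subdivision of a graph of chromatic number greater than $k$.
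\end{theorem}
\begin{proof}
After passing to an induced subgraph of maximum average degree, we may assume that $G$ has average degree $d\ge(10k)^{15}$ and that no subgraph of $G$ has larger average degree. Then every vertex has degree at least $d/2$, for deleting a vertex of smaller degree would increase the average. Further, every non-null subgraph has a vertex of degree at most $d$, and so we may orient the edges of $G$ so that each vertex has at most $d$ out-neighbors. Set $n=|V_G|$, and let $A$ be the set of vertices of degree at most $2d$. Then $|A|\ge n/2$.

Let $J$ be the graph on $V_G$ in which distinct vertices $u,v$ are adjacent if they have a common $G$-neighbor in $A$. Since $G$ has no four-cycle, this common neighbor is unique, and we call it $a(uv)$. Thus, the sets $\Gamma_G(a)$, for $a\in A$, are cliques of $J$ that partition its edges. Setting $m=|E_J|$, we have
\[
m\ge\frac n2\cdot\frac{d(d-2)}8\ge\frac{nd^2}{20}.
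\]
By convexity, every $k$-coloring of a clique of size $x\ge2k$ has at least $x(x-k)/(2k)\ge\binom x2/(2k)$ monochromatic edges. As $d/2\ge2k$, it follows that $\Phi_k(J)\ge m/(2k)$.

Set $p=d^{-5/3}$ and $t=4k$, and let $U$ contain each vertex independently with probability $p$. Since $d^{1/6}\ge316k^{5/2}$, we have
\[
4k\sqrt{2tnm/p}\ \le\ 4km\sqrt{160k\,d^{-1/3}}\ \le\ 51k^{3/2}d^{-1/6}m\ \le\ \frac m{6k}.
\]
So \ref{sample} gives
\begin{equation}\label{many}
\E\,\Phi_k(J[U])\ge p^2m\Big(\frac1{2k}-\frac1{4k}-\frac1{6k}\Big)=\frac{p^2m}{12k}.
\end{equation}

From now on, neighbors and out-neighbors are taken in $G$. Let $uv$ be an edge of $J[U]$, and set $a=a(uv)$. We call $uv$ {\em bad} if at least one of the following holds, and {\em good} otherwise:
\begin{itemize}
\item[(i)] $a\in U$, or $a$ has a neighbor in $U\smallsetminus\{u,v\}$;
\item[(ii)] $u$ or $v$ has an out-neighbor in $U$;
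\item[(iii)] $a$ has a neighbor $a'\in A\smallsetminus\{u,v\}$ that has at least two neighbors in $U$.
\end{itemize}
We next bound the expected number of bad edges.

Consider first the edges of $J$ that are also edges of $G$. For each $a\in A$, the graph $G[\Gamma_G(a)]$ has maximum degree at most one, since $G$ has no four-cycle. So these edges form a proportion at most $1/(|\Gamma_G(a)|-1)\le3/d$ of the pairs in $\Gamma_G(a)$. Hence there are at most $3m/d$ of them in all.

Now let $uv\in E_J\smallsetminus E_G$, set $a=a(uv)$, and condition on $u,v\in U$. Each of (i) and (ii) requires one of at most $2d$ vertices, all different from $u$ and $v$, to lie in $U$. So each has probability at most $2dp$.

For (iii), consider a neighbor $a'\in A\smallsetminus\{u,v\}$ of $a$. It is not adjacent to both $u$ and $v$, because $a$ is their only common neighbor. Each of $u,v$ has at most one common neighbor with $a$, and so at most two choices of $a'$ are adjacent to $u$ or $v$. Each of these has a second neighbor in $U$ with probability at most $2dp$. Each of the other choices, of which there are at most $2d$, has two neighbors in $U$ with probability at most $2d^2p^2$. Thus (iii) has probability at most $4dp+4d^3p^2$.

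Consequently, the expected number of bad edges is at most
\[
p^2m\big(3/d+8dp+4d^3p^2\big)\le15d^{-1/3}p^2m<\frac{p^2m}{12k}.
\]
By (\ref{many}), we may fix $U$ so that $\Phi_k(J[U])$ exceeds the number of bad edges. Let $H$ be the graph formed by the good edges and their ends. Every $k$-coloring of $U$ has a monochromatic good edge, and so $\chi(H)>k$.

It remains to check that $V_H\cup\{a(e):e\in E_H\}$ induces the $1$-subdivision of $H$ in $G$. By (ii), no vertex of $H$ has an out-neighbor in $U$, and so $V_H$ is stable in $G$. By (i), for each $e\in E_H$, the vertex $a(e)$ lies outside $U$, and its neighbors in $U$ are precisely the ends of $e$. In particular, the vertices $a(e)$ are distinct. Finally, each of them belongs to $A\smallsetminus U$ and has two neighbors in $U$, and so by (iii), no two of them are adjacent.
\end{proof}

We can now deduce \ref{main}, which we state again.

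\begin{mainagain}
There are constants $C$ and $c_2,c_3,\dots$ with the following property. Let $k,s\ge2$ be integers, and let $G$ be a graph with no $K_{s,s}$ subgraph and with average degree at least $\min\{k^{Cs^3},s^{c_k}\}$. Then some induced subgraph of $G$ is the $1$-subdivision of a graph of chromatic number greater than $k$.
\end{mainagain}
\begin{proof}
Set $d=(10k)^{15}$, and note that $d\le k^{65}$ since $k\ge2$. Take $C=65C'$ and $c_k=c_d'$, with $C'$ and $c_d'$ as in \ref{reduction}. Now apply \ref{reduction}, and then \ref{nofour}.
\end{proof}

\section{Lengths of Holes}
\label{sec:holes}

In this section, we apply \ref{main} to constricting sets. We need two theorems on cycles that are not necessarily induced.

\begin{theorem}[Liu and Montgomery \cite{LM}]\label{cycles}
The following hold for all sufficiently large $k$.
\begin{itemize}
\item[(i)] If a graph has average degree $k$, then for some $\ell\ge k/(10\log^{12}k)$, it has a cycle of every even length in $[\log^8\ell,\ell]$.
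\item[(ii)] If a graph has chromatic number $k$, then for some positive integer $\ell$, it has a cycle of every odd length in $[\ell,\ell\sqrt k]$.
\end{itemize}
\end{theorem}

Part (ii) is stated in \cite{LM} with $k^{1-\varepsilon}$ in place of $\sqrt k$, for any fixed $\varepsilon>0$. We obtain the following analogue for holes, in which large chromatic number is no longer needed for the second conclusion.

\begin{theorem}\label{holes}
Let $k$ be a sufficiently large integer, let $s\ge2$, and let $C$ and $c_k$ be as in \ref{main}. Let $G$ be a graph with no $K_{s,s}$ subgraph and with average degree at least $\min\{k^{Cs^3},s^{c_k}\}$. Then:
\begin{itemize}
\item[(i)] for some $\ell\ge\sqrt k$, the graph $G$ has a hole of every length in $[2\log^8\ell,2\ell]$ that is divisible by $4$;
\item[(ii)] for some positive integer $L$, the graph $G$ has a hole of every length in $[L,L\sqrt k]$ that is congruent to $2$ modulo $4$.
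\end{itemize}
\end{theorem}
\begin{proof}
By \ref{main}, $G$ has an induced $1$-subdivision of a graph $H$ with $\chi(H)>k$. Consider any cycle of $H$, of length $q$ say. Its vertices, together with the vertices that subdivide its edges, induce a hole of length $2q$ in $G$. Now (ii) follows from \ref{cycles}(ii). Since $\chi(H)>k$, some subgraph of $H$ has minimum degree at least $k$, and (i) follows by applying \ref{cycles}(i) to that subgraph.
\end{proof}

\begin{theorem}\label{constricting}
Let $F$ be a set of positive integers that contains $4$ and an infinite sequence $\sigma_1<\sigma_2<\cdots$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] every $\sigma_i$ is congruent to $2$ modulo $4$, and $\sigma_{i+1}/\sigma_i$ is bounded;
\item[(b)] every $\sigma_i$ is divisible by $4$, and $\sigma_{i+1}\le\exp(\sigma_i^{1/10})$ for all sufficiently large $i$.
\end{itemize}
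Then there is a constant $c$ such that every graph $G$ with no hole of length in $F$ satisfies $\chi(G)\le(\omega(G)+1)^c+1$. In particular, $F$ is constricting.
\end{theorem}
\begin{proof}
We first show that if $k$ is large enough in terms of $F$, then every graph satisfying both conclusions of \ref{holes} has a hole of length in $F$.

Suppose that (a) holds. Choose $k$ so that $\sqrt k$ is at least $\sigma_1$ and at least all the ratios $\sigma_{i+1}/\sigma_i$. For every positive integer $L$, the first term of the sequence that is at least $L$ is then at most $L\sqrt k$, and so \ref{holes}(ii) gives the required hole.

Suppose that (b) holds, and let $\ell\ge\sqrt k$ be as in \ref{holes}(i). Let $\sigma_i$ be the last term that is smaller than $2\log^8\ell$. If $k$ is large enough, then this term exists, $i$ is as large as we wish, and
\[
2\log^8\ell\le\sigma_{i+1}\le\exp\big((2\log^8\ell)^{1/10}\big)\le\ell.
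\]
So there is a hole of length $\sigma_{i+1}$.

Fix such a $k$, and set $c=c_k$. Let $G$ be a non-null graph with no hole of length in $F$, and set $s=\omega(G)+1$. Then $G$ has no $K_{s,s}$ subgraph. Indeed, each side of such a subgraph would contain two non-adjacent vertices, and these four vertices would induce a hole of length $4\in F$. By \ref{holes}, every non-null induced subgraph of $G$ has average degree less than $s^c$. Coloring greedily, we get $\chi(G)\le s^c+1$.
\end{proof}

\begin{theorem}\label{examples}
There is a constant $c$ such that every graph $G$ with $\chi(G)>(\omega(G)+1)^c+1$ has a hole whose length is twice a prime, a hole whose length is a square, and a hole whose length is a power of two.
\end{theorem}
\begin{proof}
Each of the three sets of lengths contains $4$. By Bertrand's postulate, the numbers $2q$ with $q$ an odd prime satisfy \ref{constricting}(a). The even squares and the sequence $4,8,16,\dots$ satisfy \ref{constricting}(b).
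\end{proof}

All three sets in \ref{examples} have density zero. We finish by showing that the rate of growth in \ref{constricting}(b) is best possible, apart from the constant $1/10$. The argument is a quantitative form of an example in \cite{SSodd}. It uses a theorem of Erd\H os \cite{Erdos}: for every $k$, there exists $\gamma_k$ such that for all sufficiently large $g$, some graph on at most $e^{\gamma_kg}$ vertices has chromatic number greater than $k$ and no cycle of length at most $g$.

\begin{theorem}\label{fast}
Let $F=\{\sigma_1,\sigma_2,\dots\}$ be a set of positive integers, with $\sigma_1<\sigma_2<\cdots$. If $F$ is constricting, then there exists $\gamma$ such that $\sigma_{i+1}\le e^{\gamma\sigma_i}$ for all sufficiently large $i$.
\end{theorem}
\begin{proof}
Choose $k$ so that every triangle-free graph with no hole of length in $F$ has chromatic number at most $k$. For large $i$, let $G$ be the graph given by the theorem of Erd\H os with $g=\sigma_i$. Then $G$ is triangle-free and $\chi(G)>k$, and so $G$ has a hole of length in $F$. This length is greater than $\sigma_i$ and at most $|V_G|$. Hence $\sigma_{i+1}\le e^{\gamma_k\sigma_i}$.
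\end{proof}

\end{document}
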